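\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}
\newcommand{\bx}{\mathbin{\square}}

\title{The Pairing-Hamiltonian property in Cartesian products\\ with a traceable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is Pairing-Hamiltonian, or PH, if every partition of its vertices
into pairs can be completed to a Hamiltonian cycle by edges of the graph.
Romaniello recently proved that $G\bx H$ is PH whenever $G$ and $H$ are.

We show that such a product absorbs an arbitrary traceable factor: if $G$
and $H$ are PH and one of them has a vertex of degree at least seven, then
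$G\bx H\bx K$ is PH for every traceable graph $K$. The main step is that a PH
graph of maximum degree at least seven has a PH product with every ladder.
With four or more PH factors, no condition on the degrees is needed. We also
answer both questions posed by Romaniello. In particular, there are PH graphs
of arbitrarily large girth.
\end{abstract}

\section{Introduction}\label{sec:intro}
Kreweras \cite{Kreweras} conjectured in 1996 that each perfect matching of the
hypercube $Q_d$, $d\geq2$, lies in a Hamiltonian cycle. Fink \cite{Fink}
settled the conjecture by an induction in which the prescribed pairs are
allowed to be non-edges of $Q_d$. Alahmadi et al.\ \cite{Alahmadi} then studied
this stronger property in other graphs.

All graphs below are finite and simple. A \emph{pairing} of a graph $X$ is a
partition $M$ of $V(X)$ into pairs. A \emph{completion} of $M$ is a perfect
matching $N$ of $X$ such that $M\cup N$ is a Hamiltonian cycle of the complete
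graph on $V(X)$. A graph of even order at least four is
\emph{Pairing-Hamiltonian}, or \emph{PH}, if all its pairings have completions.
Every PH graph is Hamiltonian, and adding edges preserves the property.

Write $G\bx H$ for the Cartesian product, $P_q$ for the path on the vertices
$1,\ldots,q$, and $L_q=K_2\bx P_q$ for the \emph{ladder}. Fink's theorem has
been extended twice to products of general PH graphs.

\begin{theorem}[Abreu et al.\ \cite{AMRZ}, 2025]\label{thm:prism}
If $G$ is PH, then so is $G\bx K_2$.
\end{theorem}

\begin{theorem}[Romaniello \cite{Romaniello}, 2026]\label{thm:rom}
If $G$ and $H$ are PH, then so is $G\bx H$.
\end{theorem}

A graph is \emph{traceable} if it has a Hamiltonian path. This is much weaker
than being PH. To our knowledge, products with an arbitrary traceable graph
have been handled only for special choices of the other factor, such as the
following.

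\begin{theorem}[Alahmadi et al.\ \cite{Alahmadi}, 2015]\label{thm:ala}
For every $q\geq1$, the graph $K_m\bx P_q$ is PH for even $m\geq6$, and
$Q_d\bx P_q$ is PH for $d\geq5$.
\end{theorem}

Our main result, Theorem~\ref{thm:main}, is that \emph{$G\bx H\bx K$ is PH for
every traceable graph $K$, whenever $G$ and $H$ are PH and one of them has
maximum degree at least seven}. It follows from two statements.
Theorem~\ref{thm:ladder} says that $H\bx L_q$ is PH for every PH graph $H$ with
$\Delta(H)\geq7$. For such $H$, the second PH factor in Theorem~\ref{thm:rom}
may therefore be replaced by any graph with a spanning ladder.
Theorem~\ref{thm:transfer} passes from $H\bx L_q$ to $G\bx H\bx P_q$. It has no
degree hypothesis, and its case $q=1$ is Theorem~\ref{thm:rom}.

The path compression that we use comes from \cite{Fink}. The gluing of PH
blocks and the parity argument for projections come from \cite{Romaniello};
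earlier forms of the gluing are due to Gregor \cite{Gregor} and Fon-Der-Flaass
\cite{FDF}. Copying a matching to both sides of a prism is an idea of
\cite{AMRZ}. What is new is that a prism can give up a prescribed vertex or
edge, and that a ladder can be cut into pieces in which the vertices given up
join the prisms together. However long a piece is, the edges chosen in it have
to avoid only six pairings at a time. This is the source of the number seven.

Section~\ref{sec:prelim} collects the preparatory lemmas, and
Section~\ref{sec:main} proves the results on products.
Section~\ref{sec:concluding} answers the two questions of \cite{Romaniello} and
describes what we could not prove.

\section{Preparatory lemmas}\label{sec:prelim}
We regard $M\cup N$ as a multigraph, so that it is a disjoint union of
alternating cycles, possibly of length two. On four or more vertices, $N$ is a
completion of $M$ exactly when there is only one cycle. A vertex set $U$ is
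\emph{closed} if no pair of $M$ has exactly one end in $U$, and \emph{open}
otherwise. The set of pairs of $M$ contained in $U$ is denoted by $M[U]$.

The first lemma is Fink's compression.

\begin{lemma}\label{lem:compress}
Let $M$ be a pairing of $X$, and let $U,U'$ partition $V(X)$ into two open sets
of even size at least four. Suppose that some pairing $M_U\supseteq M[U]$ of
$X[U]$ has a completion in $X[U]$. Then there is a pairing $M'\supseteq M[U']$
of $X[U']$ such that $M$ has a completion in $X$ whenever $M'$ has one in
$X[U']$.
\end{lemma}
\begin{proof}
Let $N$ complete $M_U$. Since $U$ is open, $M[U]\cup N$ arises from a
Hamiltonian cycle on $U$ by deleting at least one pair. It therefore consists
of paths, whose ends are the vertices of $U$ with partners in $U'$. Extend each
path at both ends to these partners, and obtain $M'$ by adding to $M[U']$ the
pair of ends of each extended path. If $N'$ completes $M'$, then $N\cup N'$
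completes $M$.
\end{proof}

The \emph{layers} of $X\bx P_q$ are the sets $V(X)\times\{t\}$.

\begin{lemma}\label{lem:layers}
Let $X$ have even order at least four. Suppose that, for each $r\leq q$, every
pairing of $X\bx P_r$ under which all layers are closed has a completion. Then
$X\bx P_q$ is PH.
\end{lemma}
\begin{proof}
We use induction on $q$. Let $M$ be a pairing with an open layer, and let $t$
be the first one. Then $t<q$. Let $U$ be the union of the first $t$ layers. The
vertices of $U$ with partners outside $U$ all lie in layer $t$. Pairing them
arbitrarily extends $M[U]$ to a pairing of $X\bx P_t$ with closed layers, and
this has a completion. As $X\bx P_{q-t}$ is PH by induction,
Lemma~\ref{lem:compress} applies.
\end{proof}

A \emph{tile} is a vertex set inducing $K_2$ or a PH graph, for instance a
$4$-cycle. A \emph{tiling} is a partition of the vertex set into tiles. Given a
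pairing $M$ and a tiling, two vertices are \emph{linked} if they are joined by
a sequence of vertices in which any two consecutive ones form a pair of $M$ or
lie in a common tile. The next lemma is the composition lemma of
\cite{Romaniello}, with $K_2$ admitted as a block, as in \cite{FDF}.

\begin{lemma}\label{lem:tiles}
Let $M$ be a pairing of a graph of order at least four. If there is a tiling in
which all vertices are linked, then $M$ has a completion.
\end{lemma}
\begin{proof}
Take a perfect matching in each tile so that their union $N$ minimizes the
number of cycles of $M\cup N$. A tile of size two lies in one cycle. Suppose
that a larger tile $T$ meets several cycles. Deleting the edges of $N$ inside
$T$ breaks these cycles into paths whose ends are exactly the vertices of $T$.
The pairs of ends form a pairing of $T$, and a completion of it merges the
paths into one cycle. This contradicts the choice of $N$. Hence linked vertices
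lie in the same cycle.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $G$ be PH, and let $R$ be a graph on $V(G)$ whose components have even
order. Then $G$ has a perfect matching $N$ such that $R\cup(N-e)$ is connected
for every $e\in N$.
\end{lemma}
\begin{proof}
As in \cite{Romaniello}, pair the vertices inside the components of $R$, and
let $N$ complete this pairing. The resulting Hamiltonian cycle stays connected
when $e$ is deleted.
\end{proof}

In a product $H\bx W$, we call $H_x=V(H)\times\{x\}$ the \emph{fibre} over
$x\in V(W)$. If $H_x$ is closed, then $M$ induces a pairing $M_x$ of $H$. The
last lemma of this section allows a prism to give up a vertex or an edge.

\begin{lemma}\label{lem:prism}
Let $H$ be PH, let $M$ be a pairing of $H\bx W$, and let $ab\in E(W)$ with
$H_a$ and $H_b$ closed. Let $D=\{u\}$ for some $u\in V(H)$, or let $D=\{u,v\}$
for some $uv\in E(H)\setminus(M_a\cup M_b)$. Then
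$(V(H)\setminus D)\times\{a,b\}$ can be partitioned into tiles, one of which
has the form $\{w\}\times\{a,b\}$, with the following property. If a tiling of
$H\bx W$ has each of these tiles, and also the set $D\times\{a\}$, inside one
of its own tiles, then all vertices of $H_a\cup H_b$ are linked.
\end{lemma}
\begin{proof}
Suppose first that $D=\{u\}$. Let $N$ complete $M_a$ in $H$, let $uw\in N$, and
put $F=N-uw$. Take the tiles $\{w\}\times\{a,b\}$ and $e\times\{a,b\}$ for
$e\in F$. Since $M_a\cup F$ is a path through all of $V(H)$, all vertices of
$H_a$ are linked.

Now let $D=\{u,v\}$, and let $u\bar u,v\bar v\in M_a$. As $uv\notin M_a$, the
four vertices $u,v,\bar u,\bar v$ are distinct. Let $N$ complete the pairing
\[
 M^*=\bigl(M_a\setminus\{u\bar u,v\bar v\}\bigr)\cup\{uv,\bar u\bar v\},
\]
let $uw,vz\in N$, and put $F=N\setminus\{uw,vz\}$. Take the tiles
$\{w\}\times\{a,b\}$, $\{z\}\times\{a,b\}$ and $e\times\{a,b\}$ for $e\in F$.
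The graph $(M^*-uv)\cup F$ is a path through all of $V(H)\setminus D$. Its only
edge that need not belong to $M_a\cup F$ is $\bar u\bar v$, and the ends of
that edge are linked in $H_a$ by the sequence $\bar u,u,v,\bar v$. So again all
vertices of $H_a$ are linked.

In both cases, each vertex of $(V(H)\setminus D)\times\{b\}$ shares a tile with
a vertex of $H_a$. Each vertex of $D\times\{b\}$ has its partner in
$(V(H)\setminus D)\times\{b\}$.
\end{proof}

We refer to this construction as \emph{tiling the prism $ab$ outside $D$}, with
\emph{anchor} $a$ and \emph{spare vertex} $w$. When $|D|=1$, the condition on
$D\times\{a\}$ is automatic and either end may be the anchor.

\section{Ladders and traceable factors}\label{sec:main}
Until the end of the proof of Theorem~\ref{thm:ladder}, $H$ is a fixed PH graph
with $\Delta(H)\geq7$. Call a graph $W$ \emph{good} if every pairing of
$H\bx W$ under which all fibres are closed has a completion. Thus $K_1$ is
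good, and so is any graph with a good spanning subgraph.

The ladder $L_q$ has vertices $(i,t)$, where $i\in\mathbb Z_2$ and
$1\leq t\leq q$. Its \emph{rung} $t$ is the edge $(0,t)(1,t)$, and its two
\emph{rails} are the paths on which $i$ is constant. To \emph{attach a ladder
at $x$} is to add a disjoint copy of some $L_k$, $k\geq1$, and to join $x$ to
one vertex of its first rung.

We need two more families of graphs. For $m\geq0$, let $\Theta_m$ have vertices
$a_0,b_0,\ldots,a_m,b_m$ and edges
\[
 a_ib_i\quad(0\leq i\leq m),\qquad
 b_ia_j\quad(0\leq i<j\leq m,\ j-i\leq2).
\]
In particular, $\Theta_0=K_2$ and $\Theta_1=P_4$. Let $\Lambda_r$ denote any
graph obtained from $L_r$ and two further disjoint edges $x'x$ and $y'y$ by
joining $x$ to a vertex of rung $1$ and $y$ to a vertex of rung $r$.

\begin{lemma}\label{lem:good}
The following graphs are good:
\begin{enumerate}
\item[(i)] $\Theta_0$, with a ladder attached at neither, one or both of its
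vertices;
\item[(ii)] $\Theta_m$ for $m\geq1$, either alone or with one ladder attached
at $a_0$ or $b_m$;
\item[(iii)] $\Lambda_r$ for even $r\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a pairing with closed fibres. By Lemma~\ref{lem:tiles}, it suffices
to find a tiling in which all vertices are linked. Fix $u\in V(H)$ of degree at
least seven. Given any six pairings of $H$, some edge at $u$ belongs to none of
them.

\smallskip\noindent\emph{Cases (i) and (ii).}
Consider the vertices $a_0,b_0,a_m,b_m$ and the vertices in the first rungs of
the attached ladders. There are at most six of them. Choose an edge $uv$ lying
in none of the corresponding pairings $M_x$, and put $D=\{u,v\}$.

Tile the prism $a_0b_0$ outside $D$ with anchor $a_0$, and add the tiles
$D\times\{a_0\}$ and $D\times\{b_m\}$. If $m=0$, this tiles $H\bx\Theta_0$. If
$m\geq1$, tile the prism $a_mb_m$ outside $D$ with anchor $b_m$. For $0<i<m$,
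tile the prism $a_ib_i$ outside $\{u\}$ if $i$ is even, and outside $\{v\}$ if
$i$ is odd. Put
\[
 I_u=\{0,m\}\cup\{i:0<i<m,\ i\text{ even}\},\qquad
 I_v=\{0,m\}\cup\{i:0<i<m,\ i\text{ odd}\}.
\]
For $z\in D$ and consecutive elements $i<j$ of $I_z$, add the tile
$\{z\}\times\{b_i,a_j\}$; this is an edge because $j-i\leq2$. We now have a
tiling of $H\bx\Theta_m$. By Lemma~\ref{lem:prism}, the vertices of each prism
are linked, and the last tiles link every prism to the first.

Suppose that a ladder is attached at $x\in\{a_0,b_m\}$. Let its rails be
$c_1\ldots c_k$ and $d_1\ldots d_k$, with $c_1$ adjacent to $x$. Tile the prism
$c_1d_1$ outside $D$ with anchor $c_1$ and spare vertex $w_1$. Add the tile
$D\times\{d_1\}$, and enlarge the tile $D\times\{x\}$ to the $4$-cycle
$D\times\{x,c_1\}$. Then, for $j=2,\ldots,k$ in turn, tile the prism $c_jd_j$
outside $\{w_{j-1}\}$, with spare vertex $w_j$, and enlarge the tile
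$\{w_{j-1}\}\times\{c_{j-1},d_{j-1}\}$ to the $4$-cycle
\[
 \{w_{j-1}\}\times\{c_{j-1},d_{j-1},d_j,c_j\}.
\]
Lemma~\ref{lem:prism} still applies to every prism, and the enlarged tiles link
each new prism to the preceding one.

\smallskip\noindent\emph{Case (iii).}
We may assume that $x$ is adjacent to $(0,1)$. Choose an edge $uv$ avoiding the
six pairings over $x'$, $x$ and the vertices of rungs $1$ and $2$, and put
$D=\{u,v\}$. Tile the three prisms
\[
 x'x,\qquad (0,1)(0,2),\qquad (1,1)(1,2)
\]
outside $D$, each with its first-named vertex as anchor. Add the tiles
\[
 D\times\{x'\},\qquad D\times\{x,(0,1)\},\qquad D\times\{(1,1)\},\qquad
 \{v\}\times\{(0,2),(1,2)\}.
\]
These link the three prisms, and cover all their remaining vertices except the
two copies of $u$ over rung $2$. Make the symmetric construction over $y'$, $y$
and rungs $r$ and $r-1$, with an edge $uv'$ avoiding the six pairings there.
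The two constructions are disjoint because $r\geq4$. Finally, for each
$i\in\mathbb Z_2$, tile the prisms $(i,2j-1)(i,2j)$ with $1<j<r/2$ outside
$\{u\}$, and add the tiles
\[
 \{u\}\times\{(i,2j),(i,2j+1)\}\qquad(1\leq j<r/2).
\]
This completes the tiling and links consecutive prisms along each rail.
\end{proof}

We now cut a ladder into good pieces in a way that depends on the pairing.

\begin{theorem}\label{thm:ladder}
If $H$ is PH and $\Delta(H)\geq7$, then $H\bx L_q$ is PH for every $q\geq1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:layers} with $X=H\bx K_2$, it is enough to complete a pairing
$M$ under which the union of the two fibres over each rung is closed. Call a
rung \emph{joined} if some pair of $M$ meets both of its fibres. Over any other
rung, both fibres are closed.

Call a partition of $V(L_q)$ \emph{admissible} if every part induces a good
graph, and the multigraph with the parts as vertices and the joined rungs as
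edges is a tree. We claim that an admissible partition yields a completion. If
there is only one part, then no rung is joined, and the claim is the definition
of a good graph. Otherwise let $W$ be a leaf of the tree, and let $xy$ be its
joined rung, with $x\in W$. The pairs leaving $U=V(H)\times W$ are exactly those
between $H_x$ and $H_y$. Pair their ends in $H_x$ arbitrarily. All fibres over
$W$ become closed, so the resulting pairing of $U$ has a completion. In the
pairing $M'$ given by Lemma~\ref{lem:compress}, the new pairs lie in $H_y$.
Thus $H_y$ is now closed, and the only pairs between distinct fibres are those
over the remaining joined rungs. Repeating this step until one part remains
proves the claim.

It remains to find an admissible partition. Let $t_1<\cdots<t_p$ be the joined
rungs.

\smallskip\noindent\emph{Case 1: $p\leq1$.}
If $p=0$, take a single part. It is spanned by its first rung, as $\Theta_0$,
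with the rest attached as a ladder. If $p=q=1$, take two parts of size one. If
$p=1$ and $q\geq2$, we may assume by symmetry that $t=t_1<q$. One part consists
of the edge $(0,t)(0,t+1)$ and all rungs before $t$. The other consists of the
edge $(1,t)(1,t+1)$ and all rungs after $t+1$. Both are good by
Lemma~\ref{lem:good}(i).

\smallskip\noindent\emph{Case 2: $p\geq2$, except when $p=2$ and
$1<t_1<t_2-1<q-1$.}
For $1\leq j<p$, put $m_j=t_{j+1}-t_j-1$. Given $\varepsilon_j\in\mathbb Z_2$,
the vertices
\[
 a_i=(\varepsilon_j+i,\ t_j+i),\qquad b_i=(\varepsilon_j+i,\ t_j+i+1)
 \qquad(0\leq i\leq m_j)
\]
span a copy $Z_j$ of $\Theta_{m_j}$. It contains one vertex of rung $t_j$, one
vertex of rung $t_{j+1}$, and all rungs in between. Choose
$\varepsilon_1,\varepsilon_2,\ldots$ successively so that the $Z_j$ are
disjoint. Attach the rungs before $t_1$, if any, as a ladder at the vertex
$a_0$ of $Z_1$. Likewise, attach the rungs after $t_p$ at the last vertex of
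$Z_{p-1}$. The unused vertices of rungs $t_1$ and $t_p$ form two parts of size
one.

The joined rungs arrange these parts in a path. A part receives two ladders
only if $p=2$, $t_1>1$ and $t_2<q$, and then $m_1=0$ by the assumption of this
case. Hence all parts are good by Lemma~\ref{lem:good}(i) and (ii).

\smallskip\noindent\emph{Case 3: $p=2$ and $1<t_1<t_2-1<q-1$.}
Put $m=t_2-t_1-1\geq1$. For $j=1,2$, we group rung $t_j$ with a neighbouring
rung $s_j$, and let $r$ be the number of rungs strictly between the two groups.
The choices are as follows:
\[
\begin{array}{l|ccc}
 & s_1 & s_2 & r\\ \hline
 m=1 & t_1+1 & t_2+1 & 0\\
 m\in\{2,3\} & t_1+1 & t_2-1 & m-2\\
 m\geq4\text{ even} & t_1-1 & t_2+1 & m\\
 m\geq5\text{ odd} & t_1+1 & t_2+1 & m-1
\end{array}
\]
Each group is covered by two edges, one in each rail. Form a middle part from
the $r$ rungs and one such edge from each group. Take these two edges in the
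same rail if $r=0$, and in different rails otherwise. The middle part is
spanned by $\Theta_1$ if $r=0$, by $\Theta_1$ with $L_1$ attached at $b_1$ if
$r=1$, and by $\Lambda_r$ with $r\geq4$ even in the remaining cases.

The other edge of the first group, together with all earlier rungs, forms a
second part. The other edge of the second group, together with all later rungs,
forms a third. All three parts are good by Lemma~\ref{lem:good}, and the two
joined rungs arrange them in a path.
\end{proof}

The next theorem replaces the factor $K_2$ of the ladder by an arbitrary PH
graph. For $q=1$, its hypothesis holds by Theorem~\ref{thm:prism}, and we
recover Theorem~\ref{thm:rom}.

\begin{theorem}\label{thm:transfer}
Let $H$ be a PH graph such that $H\bx L_r$ is PH for all $r\leq q$. Then
$G\bx H\bx P_q$ is PH for every PH graph $G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:layers}, it is enough to complete a pairing $M$ of
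$G\bx H\bx P_r$, where $r\leq q$, under which every layer
$V(G)\times V(H)\times\{t\}$ is closed. Let $\Gamma$ be the graph on $V(G)$ in
which two distinct vertices are adjacent if they are the $G$-coordinates of
some pair of $M$.

Suppose that all components of $\Gamma$ have even order. By
Lemma~\ref{lem:connect}, $G$ has a perfect matching $N$ such that
$\Gamma\cup N$ is connected. The sets $e\times V(H)\times V(P_r)$, for
$e\in N$, induce copies of $H\bx L_r$. They form a tiling in which all vertices
are linked, and Lemma~\ref{lem:tiles} applies.

Suppose instead that $\Gamma$ has a component with vertex set $A$ of odd size.
For each $t$, let $\Gamma_t$ be the graph on $V(H)$ in which two distinct
vertices are adjacent if they are the $H$-coordinates of some pair in layer
$t$. If $B$ is the vertex set of a component of $\Gamma_t$, then
$A\times B\times\{t\}$ is closed, so $|B|$ is even. Thus
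Lemma~\ref{lem:connect} applies to every $\Gamma_t$; let $N_t$ be the perfect
matching of $H$ that it provides.

Pick $x_0\in V(H)$, and define $x_1,\ldots,x_r$ by $x_{t-1}x_t\in N_t$. The
following sets partition the vertex set of the product:
\begin{align*}
 &V(G)\times f\times\{t\} &&(1\leq t\leq r,\ f\in N_t-x_{t-1}x_t),\\
 &V(G)\times\{x_t\}\times\{t,t+1\} &&(1\leq t<r),\\
 &V(G)\times\{x_0\}\times\{1\},\quad V(G)\times\{x_r\}\times\{r\}.
\end{align*}
Each induces $G\bx K_2$ or $G$, and so is a tile by Theorem~\ref{thm:prism}.
The vertices of layer $t$ are linked because $\Gamma_t\cup(N_t-x_{t-1}x_t)$ is
connected. The tiles of the second kind link consecutive layers.
Lemma~\ref{lem:tiles} now gives a completion.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be PH graphs with $\max\{\Delta(G),\Delta(H)\}\geq7$. Then
$G\bx H\bx K$ is PH for every traceable graph $K$.
\end{theorem}
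\begin{proof}
We may assume that $\Delta(H)\geq7$. Let $q=|V(K)|$. By
Theorems~\ref{thm:ladder} and~\ref{thm:transfer}, the spanning subgraph
$G\bx H\bx P_q$ is PH.
\end{proof}

The degree condition disappears when there are enough factors.

\begin{corollary}\label{cor:many}
Let $G_1,\ldots,G_s$ be PH and let $K$ be traceable. If $s\geq4$, or if $s=3$
and some $G_i$ has maximum degree at least four, then
$G_1\bx\cdots\bx G_s\bx K$ is PH.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:rom}, every product of some of the $G_i$ is PH. A PH graph
of maximum degree two is a cycle $v_1\ldots v_n$, and in fact $n=4$: for
$n\geq6$, a pairing containing $v_1v_2$ and $v_4v_5$ meets both perfect
matchings of the cycle.

If two factors equal $C_4$, let $H=Q_4$ be their product. Then
$H\bx L_r=Q_5\bx P_r$ is PH for all $r$ by Theorem~\ref{thm:ala}, and
Theorem~\ref{thm:transfer} applies with $G$ the product of the other factors.
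Otherwise all factors but at most one have maximum degree at least three.
Maximum degrees add under the Cartesian product, so some product of $s-1$
factors has maximum degree at least seven. Apply Theorem~\ref{thm:main}.
\end{proof}

A single PH factor is not enough in general. Give the three layers of
$K_4\bx P_3$ the three different pairings of $K_4$. A completion must use a
positive even number of edges between the middle layer and each outer layer. It
therefore uses exactly two on each side, at complementary pairs $S_1$ and $S_3$
of vertices of $K_4$. Now $\{S_1,S_3\}$ is the pairing of one of the layers. If
that is an outer layer, its two remaining vertices form a cycle of length two.
If it is the middle layer, the first layer lies on cycles that miss the third.
So $K_4\bx P_3$ is not PH, and neither is $C_4\bx P_3$.

\section{Concluding remarks}\label{sec:concluding}
Romaniello \cite{Romaniello} asked whether a graph $G$ of even order at least
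four must be PH if $G\bx H$ is PH for every PH graph $H$. Products with
traceable graphs show that the answer is no, and known results already suffice
for this.

\begin{proposition}
The graph $G=K_6\bx K_{1,4}$ is not PH, but $G\bx H$ is PH for every PH graph
$H$.
\end{proposition}
\begin{proof}
Pair the vertices of $G$ inside the five copies of $K_6$. A completion would
need at least two edges from each of the four outer copies to the central one,
which has only six vertices. So $G$ is not PH.

Batagelj and Pisanski \cite{BP} proved that $T\bx C_n$ is Hamiltonian for every
tree $T$ with $\Delta(T)\leq n$. A PH graph $H$ has a Hamiltonian cycle of
length at least four, so $K_{1,4}\bx H$ is traceable. Hence
$G\bx H=K_6\bx(K_{1,4}\bx H)$ is PH by Theorem~\ref{thm:ala}.
\end{proof}

The second question of \cite{Romaniello}, which goes back to
\cite[Open Problem~4]{Alahmadi}, is whether PH graphs of girth at least five
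exist. They do. The work is done by the following theorem on digraphs, which we
quote for the value $\alpha=1/10$ of its parameter.

\begin{theorem}[Ferber et al.\ {\cite[Theorem~3.2]{FNNPS}}]\label{thm:fnnps}
Let $p=\omega(\log^8n/n)$ and let $n$ be sufficiently large. A digraph on $n$
vertices has a directed Hamiltonian cycle if
\begin{enumerate}
\item[(P1)] all in-degrees and out-degrees are at least $0.7np$;
\item[(P2)] every set $A$ with $|A|\leq p^{-1}\log^2n$ spans at most
$|A|\log^{2.1}n$ arcs;
\item[(P3)] for all disjoint sets $A,B$ of size at least $p^{-1}\log^{1.1}n$,
there are at most $1.05|A||B|p$ arcs from $A$ to $B$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:girth}
For every $g$ and all sufficiently large $n$, there is a PH graph of order $2n$
and girth at least $g$.
\end{theorem}
\begin{proof}
Put $p=\log^9n/n$. With probability tending to one, the binomial random graph
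on $2n$ vertices with edge probability $p$ has the following properties:
\begin{enumerate}
\item[(a)] all degrees are at least $1.9np$;
\item[(b)] every set of $k\leq2p^{-1}\log^2n$ vertices spans at most
$\frac12k\log^{2.1}n$ edges;
\item[(c)] there are at most $1.05|A||B|p$ edges between any disjoint sets
$A,B$ of size at least $p^{-1}\log^{1.1}n$;
\item[(d)] the cycles of length less than $g$ are pairwise vertex-disjoint.
\end{enumerate}
Indeed, (a) follows from Chernoff's bound. A given $k$-set violates (b) with
probability at most $(2e/\log^{0.1}n)^{(k/2)\log^{2.1}n}$, and there are at
most $(2n)^k$ such sets. A given pair $A,B$ violates (c) with probability at
most $\exp(-\Omega((|A|+|B|)\log^{1.1}n))$, and there are at most
$(2n)^{|A|+|B|}$ pairs of these sizes. If (d) fails, some set of fewer than
$2g$ vertices spans more edges than it has vertices. The expected number of
such sets is $O((np)^{2g}p)=o(1)$.

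Fix a graph satisfying (a)--(d), and delete one edge from each cycle of length
less than $g$. The resulting graph $G$ has girth at least $g$ and minimum
degree at least $1.9np-1$, and it satisfies (b) and (c).

Let $M$ be any pairing of $G$. Independently for each pair, choose one end
uniformly at random as its head, and call the other its tail. For a vertex $x$,
the number of heads among its neighbours, excluding its partner, is a sum of
independent $0$--$1$ variables with total mean at least $0.95np-1$. The same
holds for tails. By Chernoff's bound, there is a choice for which both numbers
are at least $0.7np$ for every $x$.

Define a digraph with vertex set $M$ by drawing an arc from a pair $e$ to a
different pair $f$ when the head of $e$ is adjacent in $G$ to the tail of $f$.
It satisfies (P1) by the choice of heads. Distinct arcs come from distinct
edges, so (b) and (c) give (P2) and (P3). By Theorem~\ref{thm:fnnps}, it has a
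directed Hamiltonian cycle, and the corresponding edges of $G$ complete $M$.
\end{proof}

Two natural strengthenings of Theorem~\ref{thm:main} remain open. First, we
have not been able to remove the degree condition, which is used only to choose
the edges $uv$ and $uv'$ in Lemma~\ref{lem:good}. We have no reason to think
that seven is best possible.

\begin{quest}\label{q:degree}
Is $H\bx L_q$ PH for every PH graph $H$ and every $q$?
\end{quest}

By Theorem~\ref{thm:transfer}, a positive answer would make
Theorem~\ref{thm:main} unconditional. Only graphs with $\Delta(H)\leq6$ are
left. The cases $H=Q_2$ and $H=Q_3$ are the problem, raised in \cite{Alahmadi}
and recalled in \cite{AMRZ}, of whether $Q_d\bx P_q$ is PH for $d=3,4$. Our
results do not settle it.

Second, the only PH graphs that we have shown to have a non-PH product with a
path are of order four.

\begin{quest}\label{q:single}
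Is $G\bx P_q$ PH for all $q$ whenever $G$ is a sufficiently large PH graph?
\end{quest}

Our method does not answer this even for $q=3$. It relies on grouping the
closed fibres into prisms, which is impossible for three closed fibres in a
row.

\begin{thebibliography}{99}
\bibitem{AMRZ} M.~Abreu, G.~Mazzuoccolo, F.~Romaniello and J.~P.~Zerafa, The
Pairing-Hamiltonian property in graph prisms, \emph{Discrete Math.}
\textbf{348} (2025), 114441.

\bibitem{Alahmadi} A.~Alahmadi, R.~E.~L.~Aldred, A.~Alkenani, R.~Hijazi,
P.~Sol\'e and C.~Thomassen, Extending a perfect matching to a Hamiltonian
cycle, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{17}(1) (2015),
241--254.

\bibitem{BP} V.~Batagelj and T.~Pisanski, Hamiltonian cycles in the Cartesian
product of a tree and a cycle, \emph{Discrete Math.} \textbf{38} (1982),
311--312.

\bibitem{FNNPS} A.~Ferber, R.~Nenadov, A.~Noever, U.~Peter and
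N.~\v{S}kori\'c, Robust Hamiltonicity of random directed graphs,
\emph{J. Combin. Theory Ser. B} \textbf{126} (2017), 1--23. Numbering as in
arXiv:1410.2198.

\bibitem{Fink} J.~Fink, Perfect matchings extend to Hamilton cycles in
hypercubes, \emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 1074--1076.

\bibitem{FDF} D.~G.~Fon-Der-Flaass, Extending pairings to Hamiltonian cycles,
\emph{Sib. \`Elektron. Mat. Izv.} \textbf{7} (2010), 115--118.

\bibitem{Gregor} P.~Gregor, Perfect matchings extending on subcubes to
Hamiltonian cycles of hypercubes, \emph{Discrete Math.} \textbf{309} (2009),
1711--1713.

\bibitem{Kreweras} G.~Kreweras, Matchings and Hamiltonian cycles on hypercubes,
\emph{Bull. Inst. Combin. Appl.} \textbf{16} (1996), 87--91.

\bibitem{Romaniello} F.~Romaniello, The Pairing-Hamiltonian property in
Cartesian products of graphs, arXiv:2609.21682 (2026).
\end{thebibliography}

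\end{document}
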